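\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\res}{{\restriction}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{On non-wellfounded iterations of ccc forcing\\ with finite support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that if $I$ is a linearly ordered set in a countable transitive
model $M$ of ZFC, then $M$ has a ccc extension by reals $a_i$, $i\in I$, in
which every $a_i$ is generic over $M[\ang{a_j:j<i}]$ for a forcing assigned
to $i$ in advance. The forcings may be chosen freely from a class that
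contains Cohen, random and eventually different forcing, the countably
generated Maharam algebras, and the Mathias--Prikry forcings of $F_\sigma$
filters. For wellordered $I$ we get the usual finite support iteration.

The class is defined by a condition on Borel complexity, a weaker form of
which is necessary. Dominating reals are not the only obstruction to
non-wellfounded iteration.

Finally, the reverse order of the natural numbers is a universal test. Under
determinacy in $L(\R)$, a Suslin ccc forcing which can be iterated along it
over the models $\mathrm{HOD}_z$ of $L(\R)$ can be iterated along every
countable partial order, with $\aleph_1$ preserved.
\end{abstract}

\section*{Introduction}

The iteration of Solovay and Tennenbaum~\cite{st} is defined by recursion on
an ordinal. Its outcome can be described without recursion: it is a sequence
of objects each of which is generic over the model generated by all the
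earlier ones. This description makes sense for any ordered index set, so one
may ask whether such sequences exist when the order is not wellfounded. The
problem goes back to Groszek and Jech~\cite{gj}. Kanovei~\cite{ka} asked for
a method that would cover a representative class of forcing notions.

If all the reals are to be Cohen, or all random, a product does the job.
Sacks forcing was iterated along reversed ordinals by Groszek~\cite{gr} and
along arbitrary partial orders by Kanovei~\cite{ka}.
Zapletal~\cite[Section~5.4]{za} extended this, for linear orders, to suitably
definable strongly proper forcings. These are countable support
constructions, and the forcings they handle keep the ground model reals
nonmeager. Shelah's iterations along templates~\cite{sh,hs} allow ccc
forcings and non-wellfounded index sets, but there a real is in general
generic only over certain parts of its past.

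On the negative side, Hjorth proved that there is no sequence $\ang{f_n}$ in
which each $f_n$ dominates the reals of $L[\ang{f_m:m>n}]$; see~\cite{ro} for
a proof. So Hechler, Laver and Mathias forcing cannot be iterated along
$\omega^*$, the reverse order of $\omega$. We know of no earlier iteration
along $\omega^*$ of eventually different forcing, or even of Cohen and random
forcing in alternation.

We construct finite support iterations along arbitrary linear orders. The
idea is to replace the recursion along the order by a recursion on Borel
rank. A condition with finite support says something at finitely many
coordinates, and says ``for almost all'' on the intervals between them. Now
almost all points belong to a $\mathbf\Pi^0_\alpha$ set iff no condition
forces any of the simpler sets which make up its complement. This definition
is not circular, provided that the quantifiers at single coordinates do not
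raise Borel rank.

By an \emph{ideal} we mean a proper $\sigma$-ideal $\I$ of Borel subsets of
$\D=2^\omega$. Its members are \emph{small}, the other Borel sets are
\emph{positive}, and $\PP(\I)$ is the forcing by positive sets. For a family
$Q$ of subsets of $\D$ and $B\subseteq\D\times\D$, put $QB=\{u:B_u\in Q\}$,
where $B_u$ is the vertical section.

\begin{definition}
An ideal is \emph{graded} if the family of positive sets is a union of
nonempty families $Q_1,Q_2,\dots$ such that for every $m$:
\begin{itemize}
\item[(G1)] any two members of $Q_m$ have positive intersection;
\item[(G2)] if $B\in Q_m$, $C$ is Borel and $B\setminus C$ is small, then
$C\in Q_m$;
\item[(G3)] if $1\le\alpha<\omega_1$ and $B\subseteq\D\times\D$ is
$\mathbf\Pi^0_\alpha$, then $Q_mB$ is $\mathbf\Pi^0_\alpha$.
\end{itemize}
\end{definition}

\begin{definition}
Let $I$ be linearly ordered and let $\I_i$, $i\in I$, be ideals. Consider a
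complete Boolean algebra with names for reals $a_i$, $i\in I$. A \emph{finite
condition} is the Boolean value of a statement
\[
(\ang{a_j:j<i},a_i)\in B_i\quad\text{for all }i\in F,
\]
where $F\subseteq I$ is finite and each $B_i\subseteq\D^{\{j:j<i\}}\times\D$
is a Baire set all of whose sections are $\I_i$-positive. The algebra is a
\emph{finite support iteration along $I$} if it is ccc, each $a_i$ is forced
to be $\PP(\I_i)$-generic over the extension by $\ang{a_j:j<i}$, and the
finite conditions are nonzero and dense.
\end{definition}

When $I$ is wellordered, this describes the iteration of~\cite{st}.

\begin{theorem}\label{main}
Let $M$ be a countable transitive model of ZFC. In $M$, let $I$ be a linearly
ordered set and let $\I_i$, $i\in I$, be graded ideals. Then there is a ccc
algebra $\BB_I\in M$ whose generic extensions have the form $M[a]$,
$a=\ang{a_i:i\in I}$, such that:
\begin{enumerate}
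\item Every $a_i$ is $\PP(\I_i)$-generic over $M[\ang{a_j:j<i}]$.
\item $\BB_I$ is a finite support iteration along $I$.
\item If $K\subseteq I$ and $K\in M$, then $a\res K$ is $\BB_K$-generic over
$M$.
\item If moreover $i\in I\setminus K$ and $\I_i$ contains all singletons,
then $a_i\notin M[a\res K]$.
\end{enumerate}
\end{theorem}

There is no restriction on the size of $I$, and all cardinals are preserved.
Item~1 can be arranged for a partial order as well: pass to a linear
extension, and apply items 3 and~1 to the sets $\{j:j\le i\}$ of the partial
order.

Section~\ref{ex} shows that the forcings listed in the abstract come from
graded ideals. By~\cite{fz}, the Maharam algebras include all
$\omega^\omega$-bounding Suslin ccc forcings. The Mathias--Prikry forcing of a
Borel filter which is not $F_\sigma$ adds a dominating real~\cite{ghm}, so
among Borel filters our result is exact. The iteration is built in
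Sections~\ref{quant} and~\ref{prod}, and Theorem~\ref{main} is proved in
Section~\ref{pf}.

\subsubsection*{The limits of the method}

For an ideal $\I$ and Borel $A\subseteq\D\times\D$, put
$\exists A=\{u:A_u\text{ is positive}\}$. The ideal is \emph{Borel on Borel}
if $\exists A$ is always Borel. For a graded ideal, $\exists$ preserves every
class $\mathbf\Sigma^0_\alpha$. For category and measure this is a classical
fact~\cite[Section~22]{ke}. The next theorem shows that it is also necessary
for iteration.

\begin{theorem}\label{neg}
\begin{enumerate}
\item If a Borel on Borel ideal has a finite support iteration along the
rationals, then $\exists$ preserves $\mathbf\Sigma^0_\alpha$ for all
$1\le\alpha<\omega_1$.
\item There is a Borel $\sigma$-centered forcing, with a name for a real,
which adds no dominating real and cannot be iterated along $\omega^*$ in any
way: there is no sequence $\ang{a_n}$ such that each $a_n$ is generic over a
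transitive model of ZFC containing $\ang{a_m:m>n}$.
\end{enumerate}
\end{theorem}

\subsubsection*{A test order}

Outside the graded class we have a transfer theorem. Given a countable linear
order $I$ and ideals $\I_i$, a \emph{system} is a family of Borel sets
$D_i\subseteq\D^{\{j:j<i\}}\times\D$ whose sections have $\I_i$-small
complements. A \emph{solution} is a point $x\in\D^I$ with
$(\ang{x_j:j<i},x_i)\in D_i$ for all $i$. An ideal $\I$ is
\emph{$\omega^*$-solvable} if every system along $\omega^*$ with all ideals
equal to $\I$ has a solution. For a real $z$, let $H_z$ be the class of sets
hereditarily ordinal definable from $z$ in $L(\R)$.

\begin{theorem}\label{test}
\begin{enumerate}
\item If all the ideals $\I_i$ are $\omega^*$-solvable, then every system
along every countable linear order has a solution.
\item Assume that AD holds in $L(\R)$. Let $\I$ be the ideal of Borel sets
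forced not to contain a given name for a real in a Suslin ccc forcing. The
following are equivalent.
\begin{itemize}
\item[\rm(a)] For Turing cofinally many $z$ there is a sequence $\ang{a_n}$
with each $a_n$ $\PP(\I)$-generic over $H_z[\ang{a_m:m>n}]$.
\item[\rm(b)] For every countable partial order $I$ and all $z$ in a Turing
cone, there is an $\aleph_1$-preserving generic extension
$H_z[\ang{a_i:i\in I}]$ with each $a_i$ $\PP(\I)$-generic over
$H_z[\ang{a_j:j<i}]$.
\end{itemize}
\end{enumerate}
\end{theorem}

Item~1 is a theorem of ZFC and assumes nothing about definability or the ccc.
Theorems~\ref{neg} and~\ref{test} are proved in Sections~\ref{obs}
and~\ref{per}.

Two things are not achieved here. We do not know whether the necessary
condition in Theorem~\ref{neg} is sufficient. Also, for ideals which are not
ccc, Theorem~\ref{test} only gives reals which avoid small sets, and this is
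weaker than genericity.

\section{Notation}\label{not}

\emph{Spaces.} The letters $J,K$ denote subsets of a linear order $I$. They
are countable until Section~\ref{pf}. We write $J<K$ if every element of $J$
precedes every element of $K$, and use $J_{<i}$, $J_{\le i}$, $J_{>i}$ in the
obvious sense. The letter $U$ denotes a parameter space, always a countable
power of $\D$. A Baire subset of $\D^I$ is a cylinder over a Borel subset of
some countable subproduct.

\medskip\noindent
\emph{Borel classes.} We abbreviate $\mathbf\Sigma^0_\alpha$ and
$\mathbf\Pi^0_\alpha$ to $\Sigma_\alpha$ and $\Pi_\alpha$. We let
$\Sigma_0=\Pi_0$ be the class of clopen sets, and put
$\Pi_{<\alpha}=\bigcup_{\beta<\alpha}\Pi_\beta$. For $\alpha\ge1$, the
$\Sigma_\alpha$ sets are the countable unions of $\Pi_{<\alpha}$ sets.

\medskip\noindent
\emph{Quantifiers.} If $Q$ is a family of subsets of $\D^J$ and
$B\subseteq U\times\D^J$, then $QB=\{u:B_u\in Q\}$. Note that (G3) is
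automatic for $\alpha=0$. For a graded ideal we have
$\exists\bigcup_nB_n=\bigcup_{n,m}Q_mB_n$, so $\exists$ preserves each
$\Sigma_\alpha$. Therefore the family $Q_0$ of Borel sets with small
complement also satisfies (G1)--(G3). Each $Q_m$ contains $\D$ and does not
contain $\emptyset$.

\medskip\noindent
\emph{Ideals in extensions.} Let $\I$ be graded in $M$, and let $N$ be a
generic extension with the same $\omega_1$. For each $\alpha$ fix a universal
$\Pi_\alpha$ set $W^\alpha$ in $M$. In $N$, put $W^\alpha_c$ into $Q_m$ iff
$c$ belongs to the Borel set $Q_mW^\alpha$ coded in $M$. For any fixed bound
on the ranks, the following are $\mathbf\Pi^1_2$ statements: this does not
depend on $\alpha$ and $c$; the sets in no $Q_m$ form an ideal; (G1) and (G2)
hold. By Shoenfield's theorem they hold in $N$. This defines $\I$ in $N$, and
$\I$ is ccc there by (G1). Hence a real is $\PP(\I)$-generic over $N$ iff it
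avoids all small sets coded in $N$. Borel on Borel ideals are interpreted in
the same way, using $\exists W^\alpha$.

\section{Examples of graded ideals}\label{ex}

A submeasure $\nu$ on the Borel subsets of $\D$ is \emph{continuous} if
$\nu(B_n)\to0$ whenever the $B_n$ decrease to $\emptyset$. Such a $\nu$
commutes with monotone limits, and so every Borel set can be approximated in
$\nu$ by clopen sets. The quotients by the null ideals of continuous
submeasures are the countably generated Maharam algebras. Random forcing is
one of them.

\begin{lemma}
The null ideal of a nonzero continuous submeasure $\nu$ is graded.
\end{lemma}

\begin{proof}
For clopen $C$ with $\nu(C)>0$ let
$Q_C=\{B:\nu(C\setminus B)\le\nu(C)/3\}$. Conditions (G1) and (G2) are clear.
If $\nu(B)>0$, choose a clopen $C$ with $\nu(B\triangle C)\le\nu(B)/4$; then
$B\in Q_C$.

For (G3) it suffices to show that $\{u:\nu(A_u)>r\}$ is $\Sigma_\alpha$ when
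$A$ is $\Sigma_\alpha$. We prove this by induction, together with the
statement that $\{u:\nu(B_u)\ge r\}$ is $\Pi_\alpha$ when $B$ is $\Pi_\alpha$.
Both are clear for $\alpha=0$. If $A$ is an increasing union of
$\Pi_{<\alpha}$ sets $B_n$, then $\nu(A_u)>r$ iff $\nu((B_n)_u)\ge r'$ for some
$n$ and some rational $r'>r$. If $B$ is a decreasing intersection of
$\Sigma_{<\alpha}$ sets $A_n$, then $\nu(B_u)\ge r$ iff $\nu((A_n)_u)>r'$ for
all $n$ and all rational $r'<r$.
\end{proof}

\begin{lemma}\label{comp}
Let a forcing $P$ be a union of countably many nonempty sets $P_m$, each
consisting of pairwise compatible conditions and carrying a compact topology.
Suppose that there are open sets $O_{ml}\subseteq P_m$ such that
\begin{itemize}
\item[\rm(i)] every member of $O_{ml}$ is compatible with every member of
$P_l$;
\item[\rm(ii)] if $q\le p\in P_m$, then $q$ has an extension in some $P_l$
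with $p\in O_{ml}$.
\end{itemize}
Then for any $P$-name $\dot a$ for an element of $\D$, the ideal of Borel sets
forced not to contain $\dot a$ is graded.
\end{lemma}

\begin{proof}
Let $B\in Q_m$ iff some $p\in P_m$ forces $\dot a\in B$. Only (G3) needs
proof, and we use induction on $\alpha$. Let the complement of
$B\subseteq\D\times\D$ be the union of $\Pi_{<\alpha}$ sets $C_n$. By (i) and
(ii), a condition $p\in P_m$ fails to force $\dot a\in B_u$ iff there are
$l,n$ with $p\in O_{ml}$ and $u\in Q_lC_n$. By compactness, $u\notin Q_mB$ iff
there is a finite set $E$ such that
\[
P_m=\bigcup_{l\in E}O_{ml}\qquad\text{and}\qquad
u\in\bigcap_{l\in E}\bigcup_nQ_lC_n .
\]
This defines a $\Sigma_\alpha$ set.
\end{proof}

The lemma applies to Cohen forcing, with singletons as the sets $P_m$. It also
applies to the following forcings, whose conditions are pairs $(\sigma,F)$.

\emph{Eventually different forcing.} Here $\sigma\in\omega^{<\omega}$ and $F$
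is a finite tuple of functions $\omega\to\omega+1$. We have
$(\tau,G)\le(\sigma,F)$ iff $\sigma\subseteq\tau$, every function in $F$
occurs in $G$, and $\tau(n)\ne f(n)$ for $f$ in $F$ and
$|\sigma|\le n<|\tau|$. Allowing the value $\omega$ does not change the forcing
up to equivalence. The $k$-tuples form a compact space $X_k$.

\emph{Mathias--Prikry forcing.} Here $\sigma$ is a finite subset of $\omega$,
and $F$ belongs to a given free filter which is a union of nonempty compact
sets $X_k$. We have $(\tau,G)\le(\sigma,F)$ iff $\tau$ end-extends $\sigma$,
$G\subseteq F$ and $\tau\setminus\sigma\subseteq F$.

In both cases take the sets $P_{\sigma k}=\{\sigma\}\times X_k$. Conditions
with the same first coordinate are compatible. For the pair
$(\sigma,k),(\tau,k')$ take the clopen set of those
$(\sigma,F)\in P_{\sigma k}$ for which $(\tau,F)\le(\sigma,F)$. Then (i) and
(ii) are immediate. The generic real determines the generic filter, so these
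forcings are equivalent to the corresponding $\PP(\I)$.

In all these examples membership in $Q_m$ is computed by the same recursion on
Borel codes in every model. Hence the interpretation of Section~\ref{not} is
the usual one.

\section{Non-wellfounded strings of quantifiers}\label{quant}

Fix a linear order $I$ and graded ideals $\I_i$ with families $Q^i_m$,
$m\in\omega$. A \emph{stem} on a countable $J\subseteq I$ is a function
$s:J\to\omega$ with finitely many nonzero values. There are countably many
stems on $J$. If $s',s''$ are stems on $J'<J''$, then $s'\cup s''$ is their
\emph{concatenation}. Every stem is a finite concatenation of zero stems and
stems on singletons. So to prove a statement about all stems, it is enough to
check these two cases and closure under concatenation.

For each stem $s$ on $J$ we define a family $Q_s$ of Borel subsets of $\D^J$.
It is to be thought of as the string of the quantifiers $Q^i_{s(i)}$, $i\in J$,
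written from left to right in the order of $J$. Membership of $\Pi_\alpha$ sets
is defined by recursion on $\alpha$, for all $J$ and $s$ at once. We maintain
the following.
\begin{itemize}
\item[(Q1)] If $B\subseteq U\times\D^J$ is $\Pi_\alpha$, then so is $Q_sB$.
\item[(Q2)] $Q_{s'\cup s''}B=Q_{s'}Q_{s''}B$ for concatenations, and
$Q_s=Q^i_{s(i)}$ if $J=\{i\}$.
\end{itemize}
A set $B\subseteq\D^J$ for which membership has been defined is \emph{thin} if
it belongs to no $Q_s$. Step $\alpha\ge1$ of the recursion requires the
following statement, for all $J$; it is proved in Lemma~\ref{key}.
\begin{itemize}
\item[$(K_\alpha)$] A $\Pi_{<\alpha}$ set which is covered by countably many
thin $\Pi_{<\alpha}$ sets is thin.
\end{itemize}

\medskip\noindent
\emph{Step $0$.} A clopen set $B$ depends on finitely many coordinates
$i_1<\dots<i_k$ in $J$. Put
$Q_sB=Q^{i_1}_{s(i_1)}\cdots Q^{i_k}_{s(i_k)}B$. Dummy coordinates make no
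difference, and (Q1), (Q2) hold. Taking the union over $s$, we see that a
clopen set is thin iff it is small in the Fubini product of
$\I_{i_1},\dots,\I_{i_k}$. This happens iff its complement belongs to $Q_s$ for
the zero stem $s$. In particular $\emptyset$ is thin and $\D^J$ is not.

\medskip\noindent
\emph{Step $\alpha\ge1$.} Suppose that the earlier steps have been made and
that $(K_\alpha)$ holds. Call a $\Sigma_\alpha$ set \emph{$\alpha$-small} if it
is a countable union of thin $\Pi_{<\alpha}$ sets. By $(K_\alpha)$, this is so
iff all its $\Pi_{<\alpha}$ subsets are thin. The $\alpha$-small sets are
closed under countable unions and $\Sigma_\alpha$ subsets, and $\D^J$ is not one
of them. If $A\subseteq U\times\D^J$ is a union of $\Pi_{<\alpha}$ sets $B_n$,
then
\begin{equation}\label{exi}
\exists^JA:=\{u:A_u\text{ is not $\alpha$-small}\}=\bigcup_n\bigcup_sQ_sB_n .
\end{equation}
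Thus $\exists^J$ preserves $\Sigma_\alpha$. Applying (\ref{exi}) twice and
using (Q2), we get
\begin{equation}\label{fub}
\exists^{J\cup K}A=\exists^J\exists^KA\qquad(J<K).
\end{equation}
For $J=\{i\}$, being $\alpha$-small means being in $\I_i$.

Let $\forall^J=\neg\exists^J\neg$ be the dual operator, which acts on
$\Pi_\alpha$ sets. Let $i_1<\dots<i_k$ be the points where a stem $s$ is
nonzero. They cut the rest of $J$ into possibly empty intervals
$J_0,\dots,J_k$. For $B$ in $\Pi_\alpha$ put
\begin{equation}\label{def}
Q_sB=\forall^{J_0}\,Q^{i_1}_{s(i_1)}\,\forall^{J_1}\cdots
Q^{i_k}_{s(i_k)}\,\forall^{J_k}B .
\end{equation}
Then (Q1) follows from (G3), and (Q2) follows from (\ref{fub}).

This agrees with the earlier definition on $\Pi_\beta$ sets, $\beta<\alpha$. By
(Q1) and (Q2) we need only check the zero stem. For $\beta=0$ it was noted in
Step~$0$. For $\beta\ge1$, write the complement of $B$ as a union of
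$\Pi_{<\beta}$ sets; both definitions say that all of these are thin.

\begin{lemma}\label{mon}
Suppose that step $\alpha\ge1$ has been made. Let $B,C\subseteq\D^J$ be
$\Pi_\alpha$ sets, and let $B\setminus C$ be contained in an $\alpha$-small set
$A$. If $B\in Q_s$, then $C\in Q_s$.
\end{lemma}

\begin{proof}
This is clear for a zero stem, and it is (G2) for a singleton. Let
$s=s'\cup s''$ on $J'<J''$. By the statement for $s''$, we have
$Q_{s''}B\setminus Q_{s''}C\subseteq\exists^{J''}A$. The latter set is
$\alpha$-small by (\ref{fub}). Now apply the statement for $s'$.
\end{proof}

The next lemma is a form of the Baire category theorem.

\begin{lemma}\label{baire}
Suppose that $\alpha\ge1$, the steps below $\alpha$ have been made, and
$(K_{\beta+1})$ holds for all $\beta<\alpha$. Let $B_n\subseteq\D^J$,
$n\in\omega$. Suppose that for each $n$, every non-thin $\Pi_{<\alpha}$ set has a
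non-thin $\Pi_{<\alpha}$ subset disjoint from $B_n$. Then no non-thin
$\Pi_{<\alpha}$ set $V$ is covered by the $B_n$.
\end{lemma}

\begin{proof}
For each $C\in\Pi_{<\alpha}$ which is not clopen, write its complement as a
countable union of sets of smaller $\Pi$-rank. Call these the \emph{pieces} of
the complement. If $C$ is clopen, the only piece is the complement itself. For
$W,C\in\Pi_{<\alpha}$, the statement $(K_{\beta+1})$ for a suitable
$\beta<\alpha$ gives:
\begin{itemize}
\item[$(*)$] if $W$ is not thin, then $W\cap C$ is not thin, or $W\cap C'$ is
not thin for some piece $C'$ of the complement of $C$.
\end{itemize}

Take a countable family $\mathcal C\subseteq\Pi_{<\alpha}$ which contains $V$
and the clopen sets, and is closed under finite intersections and taking
pieces. We also require that each non-thin member has, for each $n$, a non-thin
subset in $\mathcal C$ disjoint from $B_n$. By $(*)$ there is a sequence
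$V=V_0\supseteq V_1\supseteq\cdots$ of non-thin members of $\mathcal C$ such
that
\begin{itemize}
\item each $B_n$ is disjoint from some $V_k$;
\item for each $C\in\mathcal C$, some $V_k$ is contained either in $C$ or in a
piece of its complement.
\end{itemize}
The $V_k$ are nonempty, so the two alternatives exclude each other.

The clopen sets which include some $V_k$ form an ultrafilter, and thus
determine a point $x$. We claim that for $C\in\mathcal C$ we have $x\in C$ iff
some $V_k$ is contained in $C$. This is true for clopen $C$. For other $C$, by
induction on rank, $x$ lies in a piece of the complement iff some $V_k$ is
contained in such a piece, that is, iff no $V_k$ is contained in $C$. The claim
follows. In particular $x\in\bigcap_kV_k$, so $x\in V\setminus\bigcup_nB_n$.
\end{proof}

\begin{lemma}\label{key}
If the steps below $\alpha\ge1$ have been made, then $(K_\alpha)$ holds.
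\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $\alpha=1$, compactness reduces the cover to
a finite one, and we use the description of thin clopen sets in Step~$0$.

Let $\alpha$ be a limit ordinal, and let $B_n$ be thin $\Pi_{<\alpha}$ sets. If
$W\in\Pi_{<\alpha}$ is not thin, then $W\cap B_n$ is thin by the induction
hypothesis. By $(*)$, $W$ has a non-thin subset disjoint from $B_n$. Now apply
Lemma~\ref{baire}.

It remains to prove $(K_{\alpha+1})$ when step $\alpha\ge1$ has been made. Let
$B\in Q_s$ be a $\Pi_\alpha$ set, and let $B_n$ be thin $\Pi_\alpha$ sets. We
find a point of $B\setminus\bigcup_nB_n$.

\emph{Case 1}: $s$ is a zero stem. The complement of $B$ is a countable union
of thin $\Pi_{<\alpha}$ sets. Add them to the list of the $B_n$. It is now
enough to show that the $B_n$ do not cover $\D^J$. Let $W\in\Pi_{<\alpha}$ be
non-thin, say $W\in Q_t$. The $\Sigma_\alpha$ set $W\setminus B_n$ is not
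$\alpha$-small, since otherwise $B_n\in Q_t$ by Lemma~\ref{mon}. So it has a
non-thin $\Pi_{<\alpha}$ subset, and Lemma~\ref{baire} applies.

\emph{Case 2}: $J=\{i\}$. Then $B$ is $\I_i$-positive and all the $B_n$ are in
$\I_i$.

\emph{Case 3}: $s=s'\cup s''$ on $J'<J''$, and the statement holds for $s'$ and
$s''$. The $\Pi_\alpha$ set $Q_{s''}B$ belongs to $Q_{s'}$. By (Q2), the
countably many $\Pi_\alpha$ sets $Q_tB_n$, where $t$ is a stem on $J''$, are
thin. Choose $x'\in Q_{s''}B$ outside all of them. Then $B_{x'}\in Q_{s''}$ and
every $(B_n)_{x'}$ is thin. Choose
$x''\in B_{x'}\setminus\bigcup_n(B_n)_{x'}$. The point $(x',x'')$ is as
required.
\end{proof}

\section{The product ideals}\label{prod}

The recursion therefore runs through all countable ordinals. Let $\I_J$ be the
family of thin Borel subsets of $\D^J$. From now on we call them \emph{small}.

\begin{corollary}\label{fubini}
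$\I_J$ is a proper $\sigma$-ideal, and $\I_{\{i\}}=\I_i$. If $J<K$, then a Borel
set $A\subseteq\D^J\times\D^K$ is small iff the Borel set
$\{x:A_x\notin\I_K\}$ is small.
\end{corollary}

\begin{proof}
By Lemma~\ref{key}, thin sets form a $\sigma$-ideal. Hence a $\Sigma_\alpha$ set
is thin iff it is $\alpha$-small. The rest is (Q2), (\ref{exi}) and
(\ref{fub}).
\end{proof}

\begin{lemma}\label{link}
Let $s,t$ be stems on $J$ which agree wherever both are nonzero. If $B\in Q_s$
and $C\in Q_t$, then $B\cap C$ is positive.
\end{lemma}

\begin{proof}
This is clear if both stems are zero. For a singleton it follows from (G1) and
(G2). Suppose that it holds for the restrictions $s',t'$ and $s'',t''$ to
$J'<J''$. Then $Q_{s''}B\cap Q_{t''}C$ is positive, and $B\cap C$ has a positive
section over each of its points. Apply Corollary~\ref{fubini}.
\end{proof}

In particular the ideals $\I_J$ are again graded, by the families $Q_s$.

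\begin{lemma}\label{cyl}
Let $J\subseteq K$, let $B\subseteq\D^J$ be Borel, and let
$\tilde B\subseteq\D^K$ be the cylinder over $B$. For each stem $s$ on $K$, we
have $\tilde B\in Q_s$ iff $B\in Q_{s\res J}$. Hence $\tilde B$ is small iff $B$
is small.
\end{lemma}

\begin{proof}
We use induction on $\alpha$ with $B\in\Pi_\alpha$, for all $J$ and $K$ at once.
For $\alpha=0$ this is the definition. Let $\alpha\ge1$. For the zero stem,
write the complement of $B$ as a union of $\Pi_{<\alpha}$ sets and apply the
induction hypothesis to them. If $K$ is a singleton, the statement is trivial.
If it holds for $s'$ and $s''$, then $Q_{s''}\tilde B$ is the cylinder over the
$\Pi_\alpha$ set $Q_{s''\res J}B$, and so it holds for $s'\cup s''$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

\noindent\textbf{The forcing.} \emph{We argue in $M$.} Call a Baire subset of
$\D^I$ small if it is the cylinder over a member of some $\I_J$, $J$ countable.
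By Lemma~\ref{cyl} the choice of $J$ does not matter, and small sets form a
proper $\sigma$-ideal. Let $\BB_I$ be the algebra of Baire sets modulo this
ideal. We identify sets with their cylinders.

Each positive set belongs to some $Q_s$, and by Lemma~\ref{cyl} the stem $s$ may
be extended by zeros. Among uncountably many stems, two agree wherever both are
nonzero, by the $\Delta$-system lemma. So $\BB_I$ is ccc by Lemma~\ref{link}.
Being $\sigma$-complete, it is complete.

\medskip\noindent\textbf{The model.} Let $G\subseteq\BB_I$ be generic over $M$.
The clopen sets in $G$ determine a point $a\in\D^I$. Countable unions are
suprema in $\BB_I$. Hence, by induction on rank, a Baire set coded in $M$ is in
$G$ iff its reinterpretation contains $a$. Thus $M[G]=M[a]$.

\medskip\noindent\textbf{Proof of item 3.} Let $K\subseteq I$, $K\in M$. By
Lemma~\ref{cyl}, taking cylinders embeds $\BB_K$ into $\BB_I$ and preserves
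countable suprema. As $\BB_K$ is ccc, the embedding is complete. So $a\res K$ is
$\BB_K$-generic.

The Boolean values of the digits of a name for a real are Baire sets. Therefore
\emph{every real of $M[a\res K]$ equals $f(a\res J)$ for some $J\subseteq K$
countable in $M$ and some Borel function $f$ coded in $M$}.

\medskip\noindent\textbf{Proof of item 1.} Let $C\in\I_i$ be coded in
$M[a\res I_{<i}]$. Since $\omega_1$ is preserved, $C=W^\alpha_{f(a\res J)}$ for
some $\alpha<\omega_1^M$, some countable $J\subseteq I_{<i}$ and some Borel $f$
in $M$. In $M$, the set
\[
A=\{(x,y)\in\D^J\times\D:\ y\in W^\alpha_{f(x)}\text{ and }
W^\alpha_{f(x)}\in\I_i\}
\]
is Borel and has small sections. By Corollary~\ref{fubini} it is small. Hence
$(a\res J,a_i)\notin A$, that is, $a_i\notin C$. As $\I_i$ is ccc in
$M[a\res I_{<i}]$, the real $a_i$ is generic over this model.

\medskip\noindent\textbf{Proof of item 2.} \emph{We argue in $M$.} A finite
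condition is a set $\bigcap_{i\in F}B_i$. It is positive by induction on $|F|$:
apply Corollary~\ref{fubini} at the largest element of $F$.

For density, let $B\in Q_s$, and use the notation of (\ref{def}). Put
$E_{k+1}=B$ and, for $l=k,\dots,1$,
\[
C_l=\forall^{J_l}E_{l+1},\qquad E_l=Q^{i_l}_{s(i_l)}C_l .
\]
Then $C_l\subseteq\D^{J_{\le i_l}}$ and $E_l\subseteq\D^{J_{<i_l}}$, and $E_1$
has small complement. Let $B_l$ be the union of $C_l$ and the complement of
$E_l\times\D$. All sections of $B_l$ are $\I_{i_l}$-positive, so
$B_1\cap\dots\cap B_k$ is a finite condition. We have
$E_l\cap B_l\subseteq C_l$, and $C_l\setminus E_{l+1}$ is small by
Corollary~\ref{fubini}. By induction on $l$, the set $B_1\cap\dots\cap B_l$ is
contained in $E_{l+1}$ modulo a small set. For $l=k$ this is what we need.

\medskip\noindent\textbf{Proof of item 4.} Let $J\subseteq K$ be countable and
let $f:\D^J\to\D$ be Borel, in $M$. It suffices to show that
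$A=\{x\in\D^{J\cup\{i\}}:x_i=f(x\res J)\}$ is small. Fix $u\in\D^{J_{<i}}$. The
sections $A_{u,y}\subseteq\D^{J_{>i}}$, $y\in\D$, are pairwise disjoint. By the
ccc, only countably many of them are positive. Countable sets are in $\I_i$, so
$A$ is small by Corollary~\ref{fubini}. \qed

\section{Forcings which cannot be iterated}\label{obs}

This section proves Theorem~\ref{neg}. Both parts use a Borel variant of
Hjorth's argument, in which each step raises an integer rank. It is close in
spirit to Steel's theorem~\cite{ste} on descending sequences of degrees.

Let $X=\D^\omega$ and fix $\alpha\ge1$. Take a good universal $\Sigma_\alpha$ set
$W\subseteq\D\times(\omega\times X)$. This means that for each $\Sigma_\alpha$
set $T\subseteq U\times(\omega\times X)$ there is a continuous $F:U\to\D$ with
$T_b=W_{F(b)}$ for all $b$. For finite $\alpha$ we take $W$ lightface, and $F$
recursive when $T$ is lightface. Put $S_m(c)=\{w:(c,m,w)\in W\}$. Define
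$\lambda:X\to\omega$ by
\[
\lambda(c^\frown w)=\min\{m:w\in S_m(c)\}\qquad(c\in\D,\ w\in X),
\]
with value $0$ if there is no such $m$. Each set $\{w:\lambda(w)<m\}$ is
$\Sigma_{\alpha+1}$. Say that $c$ \emph{bounds} $w$ if $w\in S_m(c)$ for some
$m$, and $\lambda(w)<m$ for every such $m$.

\begin{lemma}\label{rank}
There is no sequence $\ang{c_n}$ such that each $c_n$ bounds
$w_{n+1}=\ang{c_m:m>n}$.
\end{lemma}

\begin{proof}
Otherwise $\lambda(w_n)>\lambda(w_{n+1})$ for all $n$.
\end{proof}

\subsubsection*{Proof of item 1}

Suppose that $A$ is $\Sigma_\alpha$ but the Borel set $\exists A$ is not. By
Wadge's lemma~\cite[21.14]{ke}, every $\Pi_\alpha$ subset of $X$ is a continuous
preimage of $\exists A$. So it has the form $\exists A'$ with $A'$ in
$\Sigma_\alpha$. Since $\exists$ commutes with countable unions, the same holds
for every $\Sigma_{\alpha+1}$ set. Choose $\Sigma_\alpha$ sets
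$A_m\subseteq X\times\D$ with
\[
\exists A_m=\{w:\lambda(w)<m\}.
\]
These equalities persist in ccc extensions. Choose a continuous
$F:\D^\omega\to\D$ such that
\[
S_m(F(b))=\{w:(w,b_k)\in A_m\text{ for some }k\}.
\]

Let $a$ be generic for a finite support iteration along the rationals. Fix, in
the ground model, infinite sets $J_0>J_1>\cdots$ of rationals together with
enumerations. Put $c_n=F(a\res J_n)$. For each $i\in J_n$, the point
$w_{n+1}=\ang{c_m:m>n}$ is a continuous function of $\ang{a_j:j<i}$.

If $\lambda(w_{n+1})\ge m$, then the section $(A_m)_{w_{n+1}}$ is small. By
genericity it contains no $a_i$ with $i\in J_n$, so $w_{n+1}\notin S_m(c_n)$.

On the other hand, take any finite condition and any $i\in J_n$ outside its
support. We may add at $i$ the requirement ``if $(A_m)_{w_{n+1}}$ is positive,
then it contains $a_i$''. This is given by a Borel set with positive sections,
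so the result is a finite condition. By density, $\lambda(w_{n+1})<m$ implies
$w_{n+1}\in S_m(c_n)$.

Thus each $c_n$ bounds $w_{n+1}$, contrary to Lemma~\ref{rank}. \qed

\subsubsection*{Proof of item 2}

Take $\alpha=3$. The forcing is a variant of Miller's forcing for making a set
relatively Borel~\cite{mi1}. A condition is a triple $p=(s,N,Y)$ of finite sets:
\begin{itemize}
\item $s$ consists of triples $(m,n,C)$, where $m,n\in\omega$ and $C\subseteq X$
is clopen; let $G^p_{mn}$ be the union of the sets $C$ with $(m,n,C)\in s$;
\item $N$ consists of triples $(m,n,w)$ with $w\in X$;
\item $Y$ consists of pairs $(m,v)$ with $v\in X$ and $\lambda(v)<m$.
\end{itemize}
We require that whenever $(m,n,w)\in N$, we have $w\notin G^p_{mn}$, and
$v\in G^p_{mn}$ for all $(m,v)\in Y$. The order is componentwise reverse
inclusion.

Call a triple of such finite sets \emph{consistent} if $(m,n,w)\in N$ implies
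$w\notin G^p_{mn}$ and $(m,w)\notin Y$. Every condition is consistent. Every
consistent triple extends to a condition, by adding to $s$ small neighbourhoods
of the points occurring in $Y$. Hence two conditions are compatible iff their
union is consistent. The forcing is Borel.

\medskip\noindent\emph{It cannot be iterated.} The generic real $a$ is the union
of the first components. It determines open sets $G_{mn}$, and $G_\delta$ sets
$Z_m=\bigcap_nG_{mn}$. There is a recursive $F$ with $Z_m=S_m(F(a))$. We claim
that $F(a)$ bounds every point $w$ of the ground model.

If $m\le\lambda(w)$, we can add $(m,n,w)$ to $N$ for an $n$ not yet used. So
$w\notin Z_m$. We can also add $(m,w)$ to $Y$ for some $m>\lambda(w)$ not yet
used. After that, for each $n$, it is dense to put a neighbourhood of $w$ into
$G_{mn}$. So $w\in Z_m$ for some $m$. This proves the claim. If $\ang{a_n}$ were
a sequence as in the theorem, the reals $c_n=F(a_n)$ would contradict
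Lemma~\ref{rank}.

\medskip\noindent\emph{It adds no dominating real.} We adapt the compactness
argument of~\cite{mi2}. Fix $s$ and finite lists of indices $(m_r,n_r)$ and
$m'_r$. Consider the class of conditions with this $s$ and with
$N=\{(m_r,n_r,w_r)\}_r$ and $Y=\{(m'_r,v_r)\}_r$, for some points $w_r,v_r$.
There are countably many such classes $P_j$. A finite union of members of one
class is a condition, so the forcing is $\sigma$-centered.

Let $p_t\in P_j$, $t\in\omega$, have the points $w^t_r,v^t_r$. After passing to a
subsequence, each $w^t_r$ converges to some $w_r$, and each $v^t_r$ is either
constant or injective in $t$. Form $q$ from the same $s$, the limits $w_r$, and
the constant points $v_r$. It is a condition, since the sets $G^q_{mn}$ are
clopen.

We claim that any $q'\le q$ is compatible with $p_t$ for all large $t$. First,
a triple $(m,n,w)$ of $q'$ can conflict with $p_t$ only if $w=v^t_r$ for a
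nonconstant $v^t_r$. This happens for finitely many $t$. Second,
$w_r\notin G^{q'}_{m_rn_r}$, so $w^t_r\notin G^{q'}_{m_rn_r}$ for large $t$. As
$q'$ contains the triple $(m_r,n_r,w_r)$, every $v$ with $(m_r,v)$ in $q'$ lies
in $G^{q'}_{m_rn_r}$, and so differs from $w^t_r$. Thus the union of $q'$ and
$p_t$ is consistent.

Let $\dot f$ be a name for an element of $\omega^\omega$. For all $j,n$ there is
a number $g_j(n)$ such that no member of $P_j$ forces $\dot f(n)>g_j(n)$.
Otherwise take $p_t\in P_j$ forcing $\dot f(n)>t$, and apply the claim to some
$q'$ deciding $\dot f(n)$. Let $g$ eventually exceed each $g_j$. Then no
condition forces $\dot f(n)\ge g(n)$ for all $n$ beyond a given point. So
$\dot f$ is forced not to dominate $g$. \qed

\section{The test order}\label{per}

This section proves Theorem~\ref{test}. Lemmas \ref{fpt}--\ref{all} are to be
read in either of two settings. In the first we work in ZFC, all sets and
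functions are Borel, and we use Borel determinacy~\cite[20.5]{ke}. In the second
we work in $L(\R)$, under AD and DC, and they are arbitrary. In both, a set is
\emph{large} if it includes the complement of a small Borel set. Systems consist
of sets with large sections, and $\omega^*$-solvability is understood
accordingly.

A \emph{norm} is a function $\lambda:U\to\omega+1$, where $U$ is homeomorphic to
$\D$. Write $\lambda\preceq\mu$ if $\lambda\le\mu\circ f$ for some continuous
$f$. The first two parts of the next lemma are the argument of the first
periodicity theorem of Martin and Moschovakis~\cite[6B]{mo}; see also~\cite{lo}.

\begin{lemma}\label{fpt}
\begin{enumerate}
\item If $\lambda,\mu$ are norms on $\D$ and $\lambda\not\preceq\mu$, then there
is a map $\psi$ with $\lambda(\psi(v))>\mu(v)$ for all $v$, such that
$\psi(v)\res(n+1)$ depends only on $v\res n$. In particular $\mu$ has finite
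values and $\mu+1\preceq\lambda$.
\item Every nonempty set of norms has a member which is $\preceq$ all the
others.
\item If $\mu$ has finite values, then $\mu+1\not\preceq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Players I and II alternately play the digits of $u$ and $v$, and II wins iff
$\lambda(u)\le\mu(v)$. Player II has no winning strategy. Let $\psi$ be given by
a winning strategy for I.

2. Otherwise there are norms with $\lambda_n\not\preceq\lambda_{n+1}$ for all
$n$. Take the corresponding maps $\psi_n$. The equations $v_n=\psi_n(v_{n+1})$
have a solution, found digit by digit. Then
$\lambda_n(v_n)>\lambda_{n+1}(v_{n+1})$ for all $n$, which is impossible.

3. If $\mu+1\le\mu\circ f$, then $\mu\ge n$ on $f^n[U]$. These sets are compact,
nonempty and decreasing, so they have a common point.
\end{proof}

For $D\subseteq U\times\D$, let $\lambda^D(u,x)=\lambda(u)$ if $(u,x)\in D$, and
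let $\lambda^D(u,x)=0$ otherwise.

\begin{lemma}\label{one}
If the sections of $D$ are large for an $\omega^*$-solvable ideal, then
$\lambda\preceq\lambda^D$ for every norm $\lambda$ on $U$.
\end{lemma}

\begin{proof}
Assume that $U=\D$ and $\lambda\not\preceq\lambda^D$. Code pairs by interleaving.
Lemma~\ref{fpt} gives $\psi$ such that $\lambda(\psi(u,x))>\lambda(u)$ for
$(u,x)\in D$, and $\psi(u,x)\res(n+1)$ depends only on $u\res n$ and $x\res n$.
For any sequence $\ang{x_n}$, the equations $w_n=\psi(w_{n+1},x_n)$ have a unique
solution, and $w_{n+1}$ is a continuous function of $\ang{x_m:m>n}$. So the
requirements $(w_{n+1},x_n)\in D$ form a system along $\omega^*$. A solution of
this system gives $\lambda(w_n)>\lambda(w_{n+1})$ for all $n$, a contradiction.
\end{proof}

A \emph{problem} $\pi$ consists of a \emph{base} norm $\lambda$ on a space $U$, a
countable linear order $J$, an injection $e:J\to\omega$, and sets
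$D_i\subseteq(U\times\D^{J_{<i}})\times\D$, $i\in J$. The sections of each $D_i$
must be large for some $\omega^*$-solvable ideal. We call $e(i)$ the
\emph{priority} of $i$. Define a norm on $U\times\D^J$ by
\[
\mu_\pi(u,x)=\min\bigl(\{\lambda(u)\}\cup
\{e(i):(u,x\res J_{<i},x_i)\notin D_i\}\bigr).
\]

\begin{lemma}\label{all}
$\lambda\preceq\mu_\pi$ for every problem $\pi$ with base $\lambda$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $\pi$ for which $\mu=\mu_\pi$ is
$\preceq$-least. Then $\mu$ has finite values and $\mu+1\preceq\lambda$. We first
show:
\begin{itemize}
\item[$(\dagger)$] if a problem $\pi'$ has only positive priorities, and its base
$\lambda'$ satisfies $\mu+1\preceq\lambda'$, then $\mu+1\preceq\mu_{\pi'}$.
\end{itemize}
Let $\mu+1\le\lambda'\circ f$. Form a problem $\pi''$ with base $\mu$ by
substituting $f(v)$ for the parameter in the sets of $\pi'$ and lowering all
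priorities by $1$. Then $\mu\preceq\mu_{\pi''}$. Indeed, if $\pi''$ is not a
counterexample this is immediate, and if it is one this holds by minimality. Also
$\mu_{\pi''}(v,x)+1\le\mu_{\pi'}(f(v),x)$. This proves $(\dagger)$.

If $\pi$ has only positive priorities, then $(\dagger)$ gives $\mu+1\preceq\mu$.
Otherwise let $e(i)=0$. Let $\lambda_1$ be the norm of the restriction of $\pi$
to $J_{<i}$. By $(\dagger)$, $\mu+1\preceq\lambda_1$. Put
$\lambda_2=\lambda_1^{D_i}$. By Lemma~\ref{one}, $\mu+1\preceq\lambda_2$. Now
$\mu$ is the norm of the problem with base $\lambda_2$, order $J_{>i}$, and the
remaining sets and priorities of $\pi$. So $(\dagger)$ again gives
$\mu+1\preceq\mu$. In both cases this contradicts Lemma~\ref{fpt}.
\end{proof}

\subsubsection*{Proof of item 1}

Regard a given system as a problem with a dummy parameter and with the base norm
of constant value $\omega$. By Lemma~\ref{all}, $\mu_\pi$ takes the value
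$\omega$. Any point where it does so gives a solution. This argument works in
both settings. \qed

\subsubsection*{Proof of item 2}

We use the following known facts.
\begin{itemize}
\item Each $H_z$ is a model of ZFC with countably many reals, and depends only on
the Turing degree of $z$. For every real $y$, the model $H_z[y]$ is a generic
extension of $H_z$ contained in $H_{z\oplus y}$ (Vop\v enka; see~\cite{je}).
\item If a set $A$ of reals is ordinal definable from $z$ in $L(\R)$, then there
are a set of ordinals $S\in H_z$ and a formula $\varphi$ such that $y\in A$ iff
$L[S,y]\models\varphi(S,y)$ (Woodin; see~\cite{ck}).
\item In every inner model $N$ of ZFC containing the code of the forcing and of
the name, $\I$ is ccc, and membership in $\I$ is absolute~\cite{js}. Hence a real
is generic over $N$ iff it avoids the small sets coded in $N$.
\end{itemize}

Clearly (b) implies (a). Assume (a). We first show that $\I$ is
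$\omega^*$-solvable in the sense of $L(\R)$. A system $\ang{D_n}\in L(\R)$ is
ordinal definable there from every sufficiently high $z$. Take such a $z$, and a
sequence $\ang{a_n}$ as in (a). Fix $n$, and put $y=\ang{a_m:m>n}$ and $N=H_z[y]$.
The section $(D_n)_y$ has the form $\{b:L[S,y,b]\models\varphi(S,y,b)\}$ with
$S\in N$.

Suppose that $a_n\notin(D_n)_y$. Then some condition $B\in N$ forces the failure
of $\varphi$, so no $N$-generic real in $B$ belongs to $(D_n)_y$. But $N$ has
countably many reals, so the $N$-generic reals in $B$ form a positive Borel set.
This contradicts the largeness of $(D_n)_y$. Thus $\ang{a_n}$ is a solution.

Now let $I$ be a countable partial order. We may replace it by a linear
extension, since genericity passes to smaller models. Let $J$ be the union of
copies $I_0>I_1>\cdots$ of $I$. Fix any real $z^*$ which computes $I$ and the
codes of the forcing and the name. For $i\in J$, require that $x_i$ avoid all
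small Borel sets coded in $H_{z^*\oplus x\res J_{<i}}$. There are countably many
such sets, so these requirements form a system in $L(\R)$. By item~1, in the
second setting, it has a solution $x$.

Let $z_n$ be the join of $z^*$ and $x\res\bigcup_{m\ge n}I_m$. The models
$H_{z_n}$ decrease, so for some $n$ the models $H_{z_n}$ and $H_{z_{n+1}}$ have
the same $\omega_1$. Put $z=z_{n+1}$ and $a=x\res I_n$. Then $H_z[a]$ is a generic
extension of $H_z$ contained in $H_{z_n}$. Therefore it preserves $\aleph_1$. For
$i\in I_n$, the model $H_z[\ang{a_j:j<i}]$ is contained in
$H_{z^*\oplus x\res J_{<i}}$, so $a_i$ is generic over it.

The set of reals $z$ as in (b) is thus Turing cofinal. It is degree invariant and
belongs to $L(\R)$, so by Martin's cone theorem it contains a cone. \qed

\end{document}
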